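# Thermal restoration of time-reversal symmetry in a double-valley lattice superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in a shaken optical lattice were recently seen to lose their chirality at a lower temperature than their superfluidity. Existing theories instead give the opposite order or a single transition. Here we prove that the observed order of melting occurs in equilibrium in the three-dimensional Bose–Hubbard model with a double-valley band. At large filling $n$, we determine the local state for all valley positions $\pm k_0$ and all temperatures $T\ll n$, in units of the hopping. When $k_0$ is near half the zone boundary, heating turns the chiral condensate into a real standing wave with equal amplitudes in both valleys. The transition is first order in the large-filling limit, and its temperature $T_m$ obeys an explicit equation. It is suppressed quadratically as the drive approaches a commensurate frequency, while coherence is lost only on the scale $T\sim n$. This gives a microscopic mechanism for a time-reversal-symmetric intermediate superfluid, with signatures that can be tested.

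**Keywords:** chiral superfluid, shaken optical lattice, order by disorder, Bose–Hubbard model

## 1 Introduction

A phase that breaks several symmetries can melt in stages, and the order of the stages reveals which fluctuations dominate [1]. Chiral superfluids, which break both U(1) and time-reversal symmetry, are a basic example. They can be made by shaking an optical lattice so that its band acquires two minima, one of which the condensate selects [2,3].

Yu et al. [4] heated such a superfluid and found that its chirality vanished at $T_m=165(40)$ nK, well below the condensation temperature $T_c=315(11)$ nK. They identified the intermediate state as a paramagnetic superfluid with equal condensates in both valleys. As the drive approached resonance, $T_m$ fell while $T_c$ barely changed.

Theory has pointed the other way, a contrast noted in Ref. [5]. Monte Carlo and Hartree–Fock studies found Ising order surviving above the superfluid transition [6,7]. Later analyses of dilute gases found one joint first-order transition [8,9]. For a class of classical U(1)$\times\mathbb Z_2$ models, Yuan proved that $T_m\ge T_c$ [10]. A helix can melt into a uniform state near a Lifshitz point [11], but the two valleys have then merged. We know of no microscopic derivation of the two-valley intermediate state.

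In this work, we derive this state from a quantum lattice Hamiltonian and prove an asymptotically exact condition for it. The mechanism is order by disorder, known to favour collinear states in frustrated magnets [12–14] and studied for spinor bosons in double-valley bands [15]. The spin pattern of our standing wave is known from chains with biquadratic exchange [16]. Earlier rigorous treatments of order by disorder [17] use reflection positivity, which is unavailable here. The new results are the selection of the standing wave for spinless double-valley bosons, the resulting phase boundary, and their proof.

## 2 Results

We consider bosons on a periodic cubic lattice of side $L\in4\mathbb N$, in the Gibbs state of

$$
H=\sum_k\varepsilon(k)\,b_k^\dagger b_k+\frac{u}{2n}\sum_x(n_x-n)^2 ,\tag{1}
$$

$$
\varepsilon(k)=4w(k_1)(\cos k_1-\cos k_0)^2+\varepsilon_\perp(k),\qquad 
\varepsilon_\perp=4\sin^2\tfrac{k_2}{2}+4\sin^2\tfrac{k_3}{2}.\tag{2}
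$$

The lattice constant, the transverse hopping and $k_B$ are set to one. The on-site repulsion is $u/n$, with $u>0$ arbitrary, and $n$ sets the filling.

The function $w$ is continuous, even, periodic and strictly positive. Any smooth even band with two nondegenerate minima at $\pm k_0$ has this form. We assume only that $w(\frac\pi2+q)\not\equiv w(\frac\pi2-q)$, which holds for the shaken lattice (see Methods). In the units of Ref. [4], $k_0=\pi/2$ corresponds to $k_l/2$.

Consider first $k_0=\pi/2$. For a condensate $\psi=\phi_+i^{x_1}+\phi_-i^{-x_1}$, the spatial mean of $|\psi|^4$ is

$$
|\phi_+|^4+|\phi_-|^4+4|\phi_+\phi_-|^2+(\bar\phi_+^2\phi_-^2+{\rm c.c.}).
$$

The first three terms form the field theory of Ref. [4], which favours a single valley. The last is an umklapp term, and it can cancel the cost of occupying both. The mean-field ground states are $\sqrt n\,e^{i\theta}\psi_\chi$, where

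$$
\psi_\chi(x)=\cos\tfrac\chi2\;i^{x_1}-i\sin\tfrac\chi2\;i^{-x_1}.\tag{3}
$$

All have uniform density, and their valley imbalance is $m=\cos\chi$. The states with $m=\pm1$ are chiral. Those with $m=0$ are real up to a global phase, with sign pattern $++--$ along the lattice. They preserve time reversal and have $|\phi_+|=|\phi_-|\ne0$, the defining property of the paramagnetic superfluid.

Fluctuations lift this degeneracy. Define

$$
\varepsilon_\pm(q)=4w(\tfrac\pi2\pm q_1)\sin^2q_1+\varepsilon_\perp(q),\qquad
\bar\varepsilon=\tfrac{\varepsilon_++\varepsilon_-}{2},\quad
\delta=\tfrac{\varepsilon_+-\varepsilon_-}{2},\quad a=\bar\varepsilon+u .
$$

The Bogoliubov frequencies and their free energy per site are

$$
E_\pm^2=a^2-u^2+\delta^2\pm2|\delta|\sqrt{a^2-u^2m^2},\tag{4}
$$

$$
G(m)=\tfrac12\int_q\big[\Phi(E_+)+\Phi(E_-)-\bar\varepsilon\big],\qquad 
\Phi(E)=T\ln\big(2\sinh\tfrac{E}{2T}\big),\tag{5}
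$$

where $\int_q$ is the Brillouin-zone average. The standing wave gains the free energy $\Delta(T)=G(1)-G(0)$. With $\omega_l=2\pi lT$,

$$
\Delta(T)=\frac T4\sum_{l\in\mathbb Z}\int_q\ln\left[1+\frac{u^2(\varepsilon_+-\varepsilon_-)^2}{\prod_\pm[\omega_l^2+\varepsilon_\pm(\varepsilon_\pm+2u)]}\right].\tag{6}
$$

This gain is positive at $T=0$ and strictly increasing in $T$. At high temperature $\Delta(T)\sim\sigma T$, where $\sigma T$ is the $l=0$ term.

When $k_0\neq\pi/2$, a chiral condensate moves to the band minimum. The standing wave stays locked at $\pm\pi/2$ and pays the energy per site

$$
J=4w(\tfrac\pi2)\,n\cos^2k_0 .\tag{7}
$$

The competition between $J$ and $\Delta(T)$ decides the phase.

**Theorem.** *Fix $u$ and $w$. Take $L\to\infty$ first and then $n\to\infty$, allowing $T>0$ and $k_0\in(0,\pi)$ to depend on $n$. Let $P$ be any polynomial of degree at most four in $b_x/\sqrt n$ and $b_x^\dagger/\sqrt n$ on a fixed finite set of sites.*

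1. *If $T/n\to0$ and $\liminf J/\Delta(T)>1$, then $\langle P\rangle$ differs by $o(1)$ from the uniform average of $P$ over the chiral waves $e^{i\theta}e^{\pm ik_0x_1}$.*
2. *If $T/n\to0$ and $\limsup J/\Delta(T)<1$, then $\langle P\rangle$ tends to the uniform average of $P$ over the standing waves $e^{i\theta}\psi_{\pm\pi/2}$.*
3. *If $T/n\to\infty$, then $\langle b_x^\dagger b_y\rangle/\langle n_x\rangle\to0$ for $x\ne y$.*

*Moreover, if $T/n\to0$ and $J=O(1+T)$, the free energy per site is*

$$
f=\min\{G(1),\,G(0)+J\}+o(1+T).\tag{8}
$$

*The same statements hold if $w$ depends on $n$ and converges uniformly to an admissible limit.*

The proof is given in the Supplementary Information. In cases 1 and 2 the gas is fully condensed in every fixed block, however large. The variance of the valley imbalance, the diagnostic used in Ref. [4], tends to one in case 1 and to zero in case 2.

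Suppose that $|\cos k_0|\ll1$ and $J>\Delta(0)$. Then the equation

$$
\boxed{\ \Delta(T_m)=4w(\tfrac\pi2)\,n\cos^2k_0\ }\tag{9}
$$

has a unique solution, and $T_m\ll n$. Heating takes the gas through three regimes.

| Temperature | State | Momentum peaks in one shot |
|---|---|---|
| $T<T_m$ | chiral condensate | $+k_0$ or $-k_0$ |
| $T_m<T\ll n$ | time-reversal-symmetric condensate | both $\pm\pi/2$, equal weights |
| $T\gg n$ | normal gas | none |

The two branches of Eq. (8) cross with different slopes, so the limiting transition is first order, with latent heat $T_m\Delta'(T_m)$ per site. If $J<\Delta(0)$, zero-point motion stabilizes the standing wave down to zero temperature.

In the two-band description of a shaken lattice, with tunnelling amplitudes $t_s$ and $t_p$, one has $\cos k_0=(\omega-\omega_*)/[2(t_s+t_p)]$. Here $\omega_*$ is a commensurate frequency near the $s$–$p$ resonance (see Methods). For $1\ll T_m\ll n$, Eq. (9) becomes

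$$
T_m\simeq\frac{w(\pi/2)\,n}{\sigma}\left(\frac{\omega-\omega_*}{t_s+t_p}\right)^2 .\tag{10}
$$

As the drive approaches $\omega_*$ from the blue side, $k_0$ grows and $T_m$ falls. The scale $T\sim n$ at which coherence disappears does not depend on $k_0$. Both trends are those reported in Ref. [4].

## 3 Discussion

We have shown that a chiral condensate of repulsive lattice bosons can regain time-reversal symmetry on heating while remaining fully condensed, with both valleys populated. No added interaction is needed. The ingredients are umklapp scattering and the asymmetry of each valley, both absent from the usual two-valley field theory.

The mechanism makes three testable predictions:

- The momentum peaks lock to $\pm k_l/2$ above $T_m$.
- The nearest-neighbour coherence alternates in sign while the density stays uniform. The intermediate state therefore breaks translation symmetry.
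- The transition is discontinuous rather than of Ising type.

The result has three limitations. First, it is asymptotic in the filling. It establishes order at every fixed distance, not infinite-range order at fixed $n$. Second, it does not resolve the region $T\sim n$. The locking energy is quartic in the condensate amplitude and the cost $J$ is quadratic, so chirality may reappear close to $T_c$. Third, the model assumes equilibrium in one band with on-site repulsion. The measurements of Ref. [4] have $k_0\le0.31k_l$ and $T_m$ comparable to $T_c$, outside the controlled regime, and we do not claim to explain their values. Driving closer to $k_0=k_l/2$ would test Eq. (10) directly.

## 4 Methods

**Bogoliubov spectrum.** Set $k_0=\pi/2$ and write $b_x=\psi_\chi(x)(\sqrt n+c_x)$. Note that $\psi_\chi(x)=i^{x_1}e^{-i(-1)^{x_1}\chi/2}$. The quadratic interaction is $\frac u2\sum_x(c_x+c_x^\dagger)^2$. In the basis of even and odd layers, the kinetic matrix is

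$$
h(q)=\begin{pmatrix}\bar\varepsilon&\delta e^{i\chi}\\ \delta e^{-i\chi}&\bar\varepsilon\end{pmatrix}.
$$

Since $\delta$ is odd in $q$, the frequencies solve

$$
\begin{aligned}
0&=\det\big[(h(q)+u-E)(h(-q)^{\mathsf T}+u+E)-u^2\big]\\
&=(a^2-u^2+\delta^2-E^2)^2-4\delta^2(a^2-u^2m^2).
\end{aligned}
$$

This gives Eq. (4). The constant $-\frac12\operatorname{tr}h$ from reordering gives the last term of Eq. (5).

**Properties of the free energy.** Up to $E$-independent terms, $\Phi(E)=\frac T2\sum_l\ln(\omega_l^2+E^2)$. By Eq. (4),

$$
\prod_\pm(\omega_l^2+E_\pm^2)=\prod_\pm[\omega_l^2+\varepsilon_\pm(\varepsilon_\pm+2u)]+4u^2\delta^2m^2 .
$$

This proves Eq. (6) and shows that $G$ is concave in $m^2$. The ratio $\varepsilon_+/\varepsilon_-$ is bounded above and below, so $\sigma$ is finite. Since $\delta\not\equiv0$, both $\sigma$ and $\Delta(0)$ are positive. The terms with $l\neq0$ vanish as $T\to\infty$, so $\Delta(T)$ is comparable to $1+T$.

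An oscillator's entropy has derivative $-1/[8\sinh^2(E/2T)]$ with respect to $(E/T)^2$, so it is strictly convex in $E^2$. The sum $E_+^2+E_-^2$ is independent of $m$, while the splitting is largest at $m=0$. Hence the standing wave has the larger entropy, and $\Delta'(T)>0$.

Finally, define $F(m)=G(m)+J(1-m^2)$. Concavity gives

$$
F(m)\ge m^2F(1)+(1-m^2)F(0),\qquad F(0)-F(1)=J-\Delta(T).\tag{11}
$$

**Floquet band.** Take $s$ and $p$ bands $-2t_sy$ and $E_{sp}+2t_py$, with $y=\cos k_1$, coupled by a constant $\Omega>0$ in the rotating-wave approximation. Up to a constant, the branch that is $s$-like at blue detuning is

$$
(t_p-t_s)y+\sqrt{\big[\tfrac12(\omega-E_{sp})-(t_s+t_p)y\big]^2+\Omega^2}.
$$

It is strictly convex in $y$, so it has the form (2) whenever its minimum lies in $|y|<1$. The minimum is at

$$
\cos k_0=\frac{\omega-\omega_*}{2(t_s+t_p)},\qquad 
\omega_*=E_{sp}+\Omega\,\frac{t_p-t_s}{\sqrt{t_st_p}} .
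$$

The third $y$-derivative there is nonzero when $t_p\ne t_s$. This is the required asymmetry of $w$.

## References

1. R. M. Fernandes, P. P. Orth, J. Schmalian, Annu. Rev. Condens. Matter Phys. **10**, 133 (2019).
2. C. V. Parker, L.-C. Ha, C. Chin, Nat. Phys. **9**, 769 (2013).
3. W. Zheng, B. Liu, J. Miao, C. Chin, H. Zhai, Phys. Rev. Lett. **113**, 155303 (2014).
4. Z. Yu, C. Wu, C. Zhang, X. Li, X. Zhou, arXiv:2507.07494.
5. Y.-K. Yu, Z.-C. Wei, Z.-X. Li, arXiv:2610.31541.
6. X. Li, A. Paramekanti, A. Hemmerich, W. V. Liu, Nat. Commun. **5**, 3205 (2014).
7. J. Radić, S. S. Natu, V. Galitski, Phys. Rev. Lett. **113**, 185302 (2014).
8. L. He, P. Gao, Z.-Q. Yu, Phys. Rev. Lett. **125**, 055301 (2020).
9. P. T. How, S. K. Yip, arXiv:2401.12541.
10. A. C. Yuan, arXiv:2308.06988.
11. S. Redner, H. E. Stanley, Phys. Rev. B **16**, 4901 (1977).
12. J. Villain, R. Bidaux, J.-P. Carton, R. Conte, J. Physique **41**, 1263 (1980).
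13. E. F. Shender, Sov. Phys. JETP **56**, 178 (1982).
14. C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989).
15. X. Li, S. S. Natu, A. Paramekanti, S. Das Sarma, Nat. Commun. **5**, 5174 (2014).
16. T. A. Kaplan, Phys. Rev. B **80**, 012407 (2009).
17. M. Biskup, L. Chayes, S. A. Kivelson, Ann. Henri Poincaré **5**, 1181 (2004); M. Biskup, L. Chayes, S. Starr, Commun. Math. Phys. **269**, 611 (2007).
18. J. G. Conlon, J. P. Solovej, J. Phys. A **23**, 3199 (1990); M. Correggi, A. Giuliani, J. Stat. Phys. **149**, 234 (2012).
19. R. Werner, J. Math. Phys. **25**, 1404 (1984).

# Supplementary Information

The proof compares trial states with a lower bound obtained in boxes, as in large-spin theory [18]. In each box, a weak phase-space measurement [19] identifies the condensate.

## S-1 Conventions and a priori bounds

Write $\Theta=1+T$ and $\tau=\Theta/n$. In Secs. S-1 to S-6, $\tau\to0$. We use the scales

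$$
R=4\lceil\tau^{-1/20}\rceil,\qquad V=R^3,\qquad M=R\Theta,\qquad \Lambda=R^2MV=R^6\Theta .
$$

Constants $C$ are independent of $n,T,k_0,L$. We write $w_*=w(\pi/2)$ and $\gamma=\sqrt n\cos k_0$, and often use $0<\Phi'(E)\le\frac12+T/E$.

**Reduction to finite range.** For the lower bound we may take $w$ to be a fixed trigonometric polynomial. Indeed, $H$ is monotone in $w$, so $w$ can be replaced by a polynomial $w'$ with $(1-\epsilon)w\le w'\le w$. This lowers each frequency by at most a factor $1-\epsilon$. It changes $G$ by $O(\epsilon\Theta)$ and $J$ by at most $\epsilon J$. The conclusions of Sec. S-5 then follow by letting $\epsilon\to0$ last. The same argument covers uniformly convergent $w$.

By the Fejér–Riesz theorem, $w=w_0+|Q|^2$ with $w_0>0$ and $Q$ a polynomial. Define

$$
(Dv)_x=v_{x+e_1}+v_{x-e_1}-2\cos k_0\,v_x .
$$

The kinetic energy is then $K=\sum_\alpha(L_\alpha b)^\dagger(L_\alpha b)$. The finite-range forms $L_\alpha$ are the translates of $\sqrt{w_0}D$, of $QD$, and of the transverse differences. We write $L_\alpha=L_\alpha^0-2\cos k_0\,L'_\alpha$, where the superscript 0 always means $k_0=\pi/2$.

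**Energy bound.** A product of thermal states of mean occupation $\Theta$, displaced by $\sqrt n\,e^{ik_0x_1}$, has energy $O(\Theta)$ and entropy at least $\ln\Theta$ per site. Hence

$$
f\le-T\ln\Theta+C\Theta.\tag{S1}
$$

Let $H'$ be a Hamiltonian on $V'$ sites that is at least the on-site part of $H$. Then $\operatorname{Tr}e^{-H'/2T}\le(C\sqrt{n\Theta})^{V'}$. The Gibbs principle for $H'/2$ gives, for every state $\rho$,

$$
\operatorname{Tr}H'\rho-TS(\rho)\ge\tfrac12\operatorname{Tr}H'\rho-V'\big[T\ln\Theta+C\Theta\ln(1/\tau)\big].\tag{S2}
$$

Combining the two bounds for the Gibbs state,

$$
\langle H\rangle/L^3\le C\Theta\ln(1/\tau),\qquad \langle(n_x/n-1)^2\rangle\le C\tau\ln(1/\tau).\tag{S3}
$$

By passing to subsequences, it suffices to treat two cases. Sections S-2 to S-5 assume $\gamma^2\le\Theta\sqrt R$, which forces $k_0\to\pi/2$. Section S-6 assumes the opposite.

## S-2 Upper bound

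Write $b_x=\psi(x)(\sqrt n+c_x)$. For $m=0$ take $\psi=\psi_{\pi/2}$. For $m=1$ take $\psi=e^{ikx_1}$, with $k$ the allowed momentum nearest $k_0$. Put $c$ in the Gaussian Gibbs state of the corresponding quadratic Hamiltonian of the Methods, with a regulator $\eta\sum c_x^\dagger c_x$ added for fixed $\eta>0$.

As $L\to\infty$, the condensate contributes $J$ per site for $m=0$ and zero for $m=1$. Odd moments of $c$ vanish, and $\langle c_x^\dagger c_x\rangle\le C_\eta\Theta$. By Wick's theorem, the quartic term is at most $C_\eta\Theta^2/n=o(\Theta)$.

The true kinetic symbol for $c$ converges uniformly to the commensurate one, so their difference also costs $o(\Theta)$. Finally, the bound on $\Phi'$ and dominated convergence show that the regulator changes $G/\Theta$ by an amount that vanishes with $\eta$, uniformly in $T$. Therefore

$$
f\le F_{\min}+o(\Theta),\qquad F_{\min}=\min\{F(0),F(1)\}.\tag{S4}
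$$

## S-3 Localization in space and phase space

For a cube $B$ of side $R$, let $H_B$ contain its on-site terms and those $L_\alpha$ supported in $B$. Denote its kinetic part by $K_B$, and set $\mathcal F_B(\rho)=\operatorname{Tr}H_B\rho-TS(\rho)$. Let $\Gamma$ be the Gibbs state reduced to $B$.

Tile the torus by such cubes; leftover sites are negligible as $L\to\infty$. The omitted terms are positive and entropy is subadditive, so

$$
f\ge\mathcal F_B(\Gamma)/V.\tag{S5}
$$

**The measurement.** Fix a $C^2$ function $\varphi\ge0$ with $\varphi(0)=1$ that vanishes on $[1,\infty)$. For one mode, let $A\propto\varphi(b^\dagger b/M)$ with $\operatorname{Tr}A^2=1$. With $W(z)$ the displacement operator, set

$$
A_z=\prod_{x\in B}W_x(z_x)A_xW_x(z_x)^\dagger,\qquad dz=\prod_x\frac{d^2z_x}{\pi}.
$$

Then $\int A_z^2\,dz=1$. On the range of $A_z$ we have $(b_x-z_x)^\dagger(b_x-z_x)\le M$ for every $x$.

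The channel $\Gamma\mapsto\tilde\Gamma=\int A_z\Gamma A_z\,dz$ displaces each site by an independent random $\xi$ with density $|\operatorname{Tr}AW(\xi)|^2/\pi$. To check this, note that both maps multiply $W(\zeta)$ by $\operatorname{Tr}[AW(\zeta)AW(\zeta)^\dagger]$. The law of $\xi$ is rotation invariant, and Plancherel's identity gives

$$
\mathbb E|\xi|^2=\|[b,A]\|_{\rm HS}^2\le C/M,\qquad 
\mathbb E|\xi|^4=\|[b,[b,A]]\|_{\rm HS}^2\le C/M^2 .
$$

Since $\langle n_x\rangle\le Cn$, the channel raises the energy by at most $CV/M$. By concavity it cannot lower the entropy. Hence

$$
\mathcal F_B(\Gamma)\ge\mathcal F_B(\tilde\Gamma)-o(V).\tag{S6}
$$

**Distant outcomes have high energy.** Let $\mathcal M=\{\sqrt n\,e^{i\theta}\psi_\chi\}\subset\mathbb C^B$. After multiplication by $i^{-x_1}$, the form $K_B^0$ controls the gradient on the even layers and on the odd layers separately. Its kernel is spanned by $i^{\pm x_1}$, and its gap is at least $1/(CR^2)$. Projecting $z$ onto the kernel and rescaling each of the two sublattices gives

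$$
\operatorname{dist}(z,\mathcal M)^2\le CR^2\Big[K_B^0(z)+\sum_x(|z_x|-\sqrt n)^2\Big].
$$

For a unit vector $\phi$ in the range of $A_z$, we have three estimates:

$$
\begin{aligned}
K_B^0(z)&\le2\langle K_B^0\rangle_\phi+CMV,\\
\langle K_B^0\rangle_\phi&\le C\langle H_B\rangle_\phi+C\gamma^2V,\\
\|(n_x-n)\phi\|&\ge(|z_x|+\sqrt n)\big(\big||z_x|-\sqrt n\big|-C\sqrt M\big).
\end{aligned}
$$

The first and third follow by writing $b_x=z_x+(b_x-z_x)$ and using $M\le n$. The second uses $n_x\le2n+(n_x-n)^2/n$. Since $\gamma^2\le M$, they imply

$$
\operatorname{dist}(z,\mathcal M)^2\le C_0R^2\big(\langle H_B\rangle_\phi+MV\big).\tag{S7}
$$

**Cells.** Put all $z$ with $\operatorname{dist}(z,\mathcal M)^2>2C_0\Lambda$ into one cell, labelled $\infty$. Assign every other $z$ to the nearest point $\sqrt n\,e^{i\theta_j}\psi_{\chi_j}$ of a $\sqrt\Lambda$-net on the two-torus $\mathcal M$. At most $C/\tau$ points are needed.

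Integrating over the cells gives $\tilde\Gamma=\sum_jp_j\Gamma_j+p_\infty\Gamma_\infty$. The entropy of mixing is at most $\ln(C/\tau)=o(V)$.

By (S7), $\operatorname{Tr}H_B\Gamma_\infty\ge MV$. Since $M\gg\Theta\ln(1/\tau)$, the bounds (S1) and (S2) give

$$
\mathcal F_B(\Gamma_\infty)/V\ge f+M/4.\tag{S8}
$$

## S-4 Free energy of a cell

We prove that, uniformly in $j$,

$$
\mathcal F_B(\Gamma_j)/V\ge F(m_j)-o(\Theta),\qquad m_j=\cos\chi_j.\tag{S9}
$$

Put $\psi=e^{i\theta_j}\psi_{\chi_j}$, $\chi=\chi_j$ and $b_x=\psi(x)(\sqrt n+c_x)$. In $\Gamma_j$, any monomial of degree $k\le4$ in $c,c^\dagger$ has expectation $O(\Lambda^{k/2})$. Because $L^0_\alpha\psi=0$, we may replace $H_B$ by

$$
H_2=\sum_\alpha\big|L^0_\alpha(\psi c)-2\gamma L'_\alpha\psi\big|^2+\frac u2\sum_x(c_x+c_x^\dagger)^2+\tau\sum_xc_x^\dagger c_x ,
$$

where $|X|^2=X^\dagger X$. With the scales of Sec. S-1, the error per site is

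$$
O\big(|\cos k_0|\Lambda+\Lambda^{3/2}n^{-1/2}+\Lambda^2/n+\tau\Lambda\big)=o(\Theta).
$$

By the Gibbs principle, it remains to bound the free energy of $H_2$ from below. After a displacement, this equals the classical minimum of $H_2$ plus the free energy of its homogeneous quadratic part.

**Classical minimum.** Replace $c$ by a complex field $v$, and drop the transverse terms and the regulator. Consider one line along $e_1$, with coordinate $x$. Its energy is

$$
\langle y,w_By\rangle+2u\sum_x(\operatorname{Re}v_x)^2,\qquad y=D^0(\psi v)-2\gamma\psi .
$$

Here $y$ lives on the interior sites, and $w_B\ge w_0$ is the truncation of $w_0+|Q|^2$ to the box.

Write $v_x=-i\gamma x\cos\chi+v'_x$. Using $\psi(x+1)=ie^{i(-1)^x\chi}\psi(x)$, we find $y=r+g$ with

$$
r_x=2\gamma\sin\chi\,(-1)^x\psi(x+1),\qquad g_x=\psi(x+1)(v'_{x+1}-v'_{x-1}).
$$

The vector $r$ is a combination of $i^{\pm x}$. So $w_Br-w_*r$ is supported at the ends of the line and has norm $O(|\gamma|)$. Absorbing its product with $g$ into $w_0\|g\|^2$ gives

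$$
\langle y,w_By\rangle\ge4w_*\gamma^2\sin^2\!\chi\;R+2w_*\operatorname{Re}\langle r,g\rangle-C\gamma^2 .
$$

Since $\operatorname{Re}v'=\operatorname{Re}v$,

$$
\operatorname{Re}\langle r,g\rangle=2\gamma\sin\chi\sum_x(-1)^x\operatorname{Re}(v_{x+1}-v_{x-1}).
$$

This sum telescopes to four boundary values of $\operatorname{Re}v$, which the interaction absorbs at a cost $C\gamma^2$. Summing over the $R^2$ lines, the classical minimum is at least

$$
VJ(1-m_j^2)-C\gamma^2R^2=VJ(1-m_j^2)-o(\Theta V).
$$

**Oscillator part.** The homogeneous part of $H_2$ consists of $V$ oscillators with frequencies in $[\tau,C]$. Closing the box periodically adds a positive form of rank $s=O(R^2)$ and changes the ordering constant by $O(R^2)$.

The inverse frequencies are the positive eigenvalues of the Hermitian symplectic form relative to the Hessian. The two Hessians agree on a subspace of codimension $s$. The min–max principle therefore gives $E^{\rm box}_{i+s}\ge E^{\rm per}_i$ for the frequencies in increasing order. Passing to the periodic box thus costs at most

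$$
s[\Phi(C)-\Phi(\tau)]+O(R^2)=O\big(R^2\Theta\ln(1/\tau)\big)=o(\Theta V).
$$

The periodic frequencies are given by Eq. (4) with $\bar\varepsilon$ replaced by $\bar\varepsilon+\tau$. The $O(1)$ modes at the zeros of $\varepsilon_\pm$ differ from $\Phi(1)$ by $O(\Theta\ln(1/\tau))$. For the other modes, setting $\tau=0$ only lowers the frequencies.

Equation (4) gives $E_\pm\ge\min(\varepsilon_+,\varepsilon_-)$. Hence $[\Phi(E_\pm)-\Phi(1)]/\Theta$ has at most logarithmic point singularities, and is equicontinuous away from them, uniformly in $T$ and $m$. Its Riemann sums therefore converge uniformly. The oscillator free energy is at least $V[G(m_j)-o(\Theta)]$, which proves (S9).

## S-5 Selection of the condensate

Combining (S5), (S6), (S8) and (S9),

$$
(1-p_\infty)f\ge\sum_jp_jF(m_j)+p_\infty M/4-o(\Theta).
$$

Together with (S4), this gives

$$
\sum_jp_j\,[F(m_j)-F_{\min}]+p_\infty M/4\le o(\Theta).
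$$

Every term is nonnegative by Eq. (11). Thus $p_\infty\to0$ and $f=F_{\min}+o(\Theta)$, which proves Eq. (8).

Equation (11) also gives

$$
F(m)-F_{\min}\ge
\begin{cases}(1-m^2)(J-\Delta),&J>\Delta,\\ m^2(\Delta-J),&J<\Delta.\end{cases}
$$

Since $\Delta\ge\Theta/C$, the weights $p_j$ concentrate on $m^2=1$ in case 1 and on $m=0$ in case 2.

Place the sites of $P$ inside $B$. The measurement changes $\langle P\rangle$ by $o(1)$. In $\Gamma_j$, the expectation of $P$ is $P(e^{i\theta_j}\psi_{\chi_j})+O(\sqrt{\Lambda/n})$. The cell $\infty$ contributes at most

$$
Cp_\infty+C\sum_x\operatorname{Tr}\tilde\Gamma(n_x/n-1)^2,
$$

where the sum runs over the sites of $P$. This vanishes by (S3).

The Gibbs state is invariant under phase rotations, translations and the reflection $x_1\to-x_1$. Applying the argument to the symmetrized $P$ gives the uniform averages in the theorem. This proves cases 1 and 2 when $\gamma^2\le\Theta\sqrt R$.

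## S-6 Far from commensurability

Now suppose $\gamma^2>\Theta\sqrt R$. Then $J/\Delta\to\infty$, so only case 1 can occur.

Let $\sqrt n\,y$ have the Husimi distribution of the Gibbs state, whose moments are the antinormally ordered expectations. By (S3), each of

$$
|(Dy)_x|^2,\qquad |y_{x+e_2}-y_x|^2,\qquad |y_{x+e_3}-y_x|^2,\qquad (|y_x|^2-1)^2
$$

has mean $O(\tau\ln(1/\tau))=o(\cos^2k_0)$. Let $\alpha_x$ be the phase difference between $y_{x+e_1}$ and $y_x$. Then, in probability,

$$
e^{i\alpha_x}+e^{-i\alpha_{x-e_1}}=2\cos k_0\,(1+o(1)).
$$

Two unit vectors with a nonzero sum $Z$ are $(Z/|Z|)\,e^{\pm i\arccos(|Z|/2)}$. Hence $e^{i\alpha_x}$ and $e^{i\alpha_{x-e_1}}$ are both within $o(1)$ of $e^{ik_0}$, or both within $o(1)$ of $e^{-ik_0}$.

On any fixed set of sites, $y$ is therefore asymptotically a chiral plane wave. The bound on $(|y_x|^2-1)^2$ makes moments of degree at most four uniformly integrable, and reordering $P$ costs $o(1)$. Symmetrizing as before completes case 1.

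## S-7 Loss of coherence

Let $T/n\to\infty$. Let $\rho$ be the Gibbs state of $H$, and $\rho_0$ the product Gibbs state of the on-site part $H_0$. Since $K\ge0$, the Gibbs principle bounds the relative entropy:

$$
T\,S(\rho\|\rho_0)\le\operatorname{Tr}K\rho_0\le CL^3\sqrt{nT}.
$$

Thus $S(\rho\|\rho_0)/L^3\to0$. The entropy inequality

$$
\frac{\langle H_0\rangle}{2T}\le S(\rho\|\rho_0)+\ln\operatorname{Tr}\rho_0e^{H_0/2T}\le CL^3
$$

then gives $\langle n_x^2\rangle\le CnT$.

Relative entropy to a product state is superadditive, and the torus contains at least $L^3/3$ disjoint translates of the pair $\{x,y\}$. By Pinsker's inequality, the two-site marginals of $\rho$ and $\rho_0$ therefore approach each other in trace norm.

In $\rho_0$, the expectation of $b_x^\dagger b_y$ vanishes and $n_x$ is of order $\sqrt{nT}$ with probability bounded away from zero. The second-moment bound lets us truncate the occupations at a large multiple of $\sqrt{nT}$. It follows that $\langle b_x^\dagger b_y\rangle=o(\sqrt{nT})$, while $\langle n_x\rangle\ge\sqrt{nT}/C$. This proves case 3 and completes the proof of the theorem. ∎
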